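\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\boldsymbol{m}}
\newcommand{\Nu}{\boldsymbol{\nu}}
\newcommand{\X}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Exact ranges of operators of $S_{0,0}$-type]
{The exact ranges of multilinear pseudo-differential operators of $S_{0,0}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the set of all values $T_\sigma(f_1,f_2)$ with $\sigma\in BS^{(m_1,m_2)}_{0,0}$, $m_1+m_2<0$, and $f_1,f_2\in L^2$. At the critical order, this replaces the known target spaces $B^0_{p,1}$ and $(L^2,\ell^1)$ by the smallest possible one. We solve the same problem for the $N$-linear H\"ormander class $S^m_{0,0}$ on $h^{p_1}\times\dots\times h^{p_N}$, for all $N\ge2$, $m\in\R$ and $0<p_j\le\infty$. We also determine the Besov and Triebel--Lizorkin target spaces, including the endpoint cases.
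\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $\la\xi\ra=1+|\xi|$. For $\M=(m_0,\dots,m_N)\in\R^{N+1}$, put
\[
W(\X)=\la\X\ra^{m_0}\la\xi_1\ra^{m_1}\cdots\la\xi_N\ra^{m_N},
\qquad \X=(\xi_1,\dots,\xi_N)\in(\R^n)^N,
\]
and let $S^{\M}_{0,0}$ be the Fr\'echet space of smooth symbols with
$|\partial_{x,\X}^\alpha\sigma(x,\X)|\le C_\alpha W(\X)$ for every multi-index $\alpha$.
The choice $\M=(m,0,\dots,0)$ gives the H\"ormander class $S^m_{0,0}$, written $BS^m_{0,0}$ when $N=2$. The choice $N=2$, $m_0=0$ gives the class $BS^{(m_1,m_2)}_{0,0}$. A symbol acts on Schwartz functions by
\[
T_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}\int_{(\R^n)^N}
e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\X)\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\X,
\]
and boundedness of $T_\sigma$ refers to an estimate for such functions. We measure $f_j$ in the local Hardy space $h^{p_j}$, $0<p_j\le\infty$, which is $L^{p_j}$ if $p_j>1$. Throughout,
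\[
\frac1{p_0}=\sum_{j=1}^N\frac1{p_j},\quad r_j=\min\{p_j,2\},\quad
\frac1r=\sum_{j=1}^N\frac1{r_j},\quad \beta(p)=\max\Big\{\frac n2,\,n-\frac np\Big\}.
\]

B\'enyi--Torres \cite{BT} observed that symbols in $BS^0_{0,0}$ need not give bounded operators from $L^2\times L^2$ to $L^1$, and Miyachi--Tomita \cite{MT} found the critical order $-n/2$. For the larger class $BS^{(m_1,m_2)}_{0,0}$ with
\begin{equation}\label{crit}
m_1,m_2<0,\qquad m_1+m_2=-n/2,
\end{equation}
Kato--Miyachi--Tomita \cite{KMT1} obtained the amalgam space $(L^2,\ell^1)$ as a target. Hamada--Shida--Tomita \cite{HST} obtained the Besov spaces $B^0_{p,1}$, $1\le p\le2$, and showed that neither result contains the other. Later, Kato--Miyachi--Tomita \cite{KMT2} proved that, for $p\ge p_0$, the critical order for $h^{p_1}\times\dots\times h^{p_N}\to h^p$ is $m=n-n/r-\beta(p)$. Shida gave versions of this theorem for Besov spaces \cite{S1} and, for $N=2$, Sobolev spaces \cite{S2}. For the linear case, see Park \cite{Park}.

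Each of these results tests a prescribed scale of targets. Our aim is to find the range itself. We say that the \emph{range} of a symbol class on $h^{p_1}\times\dots\times h^{p_N}$ is $Y$ if
\begin{itemize}
\item every $T_\sigma$ in the class extends to a bounded operator into $Y$, and
\item every element of $Y$ equals $T_\sigma(f_1,\dots,f_N)$ for one $\sigma$ in the class and one choice of $f_j\in h^{p_j}$.
\end{itemize}
No sums or closures are taken, so no smaller target of any kind is possible.

To describe the ranges, write $g_{\mu,\nu}(x)=e^{i\nu\cdot x}g(x-\mu)$ for $\mu,\nu\in\Z^n$. Fix a real $\phi\in C_0^\infty((-1,1)^n)$ with $\sum_\mu\phi(\cdot-\mu)^2=1$, and set $Vf(\mu,\nu)=(2\pi)^{-n}\la f,\phi_{\mu,\nu}\ra$. For a space $E$ of sequences on $\Z^n$, let $\G(E,\ell^p)$ consist of the $f\in\Sh'$ such that $Vf(\mu,\cdot)\in E$ for all $\mu$ and
\[
\|Vf\|_{\ell^p(E)}=\big\|\,\|Vf(\mu,\cdot)\|_E\big\|_{\ell^p_\mu}<\infty .
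\]
For example, $\G(\ell^2,\ell^p)=(L^2,\ell^p)$. We write $\la\nu\ra^tE=\{\la\cdot\ra^tc:c\in E\}$. Three kinds of spaces $E$ will occur.

First, with $D_k=\{\nu\in\Z^n:2^k\le\la\nu\ra<2^{k+1}\}$, the Herz space $K^\tau_{u,\rho}$ is given by
\[
\|c\|_{K^\tau_{u,\rho}}=\big\|\{2^{k(\tau-n/u)}\|c\|_{\ell^u(D_k)}\}_{k\ge0}\big\|_{\ell^\rho}.
\]
Second, for $a>0$ and measurable $U\subset\T^n=\R^n/2\pi\Z^n$, consider the Sobolev capacity
$\capa_a(U)=\inf\{\|w\|^2_{H^a(\T^n)}:|w|\ge1\text{ a.e. on }U\}$. We put
\[
\|c\|_{\Cs_a}=\inf\Big\{\sum_i\capa_a(U_i)^{1/2}\|v_i\|_{L^2(\T^n)}:
|c|\le\sum_i|\widehat{v_i}|,\ v_i=0\text{ outside }U_i\Big\},
\]
where the sums are countable. Third, let $[c]_j=(\sum_Q\sup_Q|c|^2)^{1/2}$, where $Q$ runs over the half-open dyadic cubes of side $2^j$. We put
\[
\|c\|_{\Hs}=\inf\Big\{\sum_{j\ge0}[c_j]_j:|c|\le\sum_{j\ge0}|c_j|,\ c_j(\nu)=0\text{ for }\la\nu\ra<2^j\Big\}.
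\]

Our first theorem gives the optimal form of \cite[Theorem 1.1]{HST}.

\begin{thm}\label{main1}
Let $2\le p_1,p_2\le\infty$ and $m_1+m_2<0$. Put $a=-\min\{m_1,m_2\}$ and $b=-\max\{m_1,m_2\}$.
\begin{enumerate}
\item The range of $BS^{(m_1,m_2)}_{0,0}$ on $L^{p_1}\times L^{p_2}$ is $\G(\la\nu\ra^{-b}\Cs_a,\ell^{p_0})$.
\item Let $2\le u\le\infty$. This range is embedded in $\G(K^{a+b}_{u,1},\ell^{p_0})$ if and only if $u<n/a$.
\end{enumerate}
\end{thm}

Under \eqref{crit} we have $n/a>2$. For $2<u<n/a$ and $1\le p\le2$, the operators therefore map $L^2\times L^2$ into the first space in the chain
\begin{equation}\label{chain}
\G(K^{n/2}_{u,1},\ell^1)\subsetneq\G(K^{n/2}_{2,1},\ell^1)\hookrightarrow(L^2,\ell^1)\cap B^0_{p,1}.
\end{equation}
So part (2) already gives a target strictly smaller than the intersection of those in \cite{KMT1} and \cite{HST}.

For the H\"ormander class we can treat all exponents. Note that $r\le1$, with equality exactly when $N=2$ and $p_1,p_2\ge2$.

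\begin{thm}\label{main2}
Let $N\ge2$, $0<p_1,\dots,p_N\le\infty$, $m\in\R$ and $\tau=n-m-n/r$. The range of $S^m_{0,0}$ on $h^{p_1}\times\dots\times h^{p_N}$ is
\begin{enumerate}
\item $\G(K^\tau_{\infty,r},\ell^{p_0})$ if $\tau>0$ and $r<1$;
\item $\G(\la\nu\ra^{m}\Hs,\ell^{p_0})$ if $\tau>0$ and $r=1$;
\item $\G(c_0,\ell^{p_0})$ if $\tau=0$, where $c_0$ is the space of sequences vanishing at infinity.
\end{enumerate}
If $\tau<0$, there are $\sigma\in S^m_{0,0}$ and $g\in\Sh$ for which the form $\la T_\sigma(f_1,\dots,f_N),g\ra$ is unbounded on $h^{p_1}\times\dots\times h^{p_N}$.
\end{thm}

For a general vector $\M$ we do not identify the range, but we do determine the Besov and Triebel--Lizorkin targets. For nonempty $I\subset\{1,\dots,N\}$, put
\[
d_j=m_j+\frac n{r_j},\qquad \tau_I=n-m_0-\sum_{j\in I}d_j,\qquad \frac1{r_I}=\sum_{j\in I}\frac1{r_j}.
\]
We call $I$ \emph{logarithmic} if $d_j=0$ and $p_j>1$ for some $j\notin I$.

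\begin{thm}\label{main3}
Let $N\ge2$, $\M\in\R^{N+1}$, $s\in\R$ and $0<p_1,\dots,p_N,p,q\le\infty$. Let $Z=B^s_{p,q}$, or let $Z=F^s_{p,q}$ with $p<\infty$. Every $T_\sigma$ with $\sigma\in S^{\M}_{0,0}$ is bounded from $h^{p_1}\times\dots\times h^{p_N}$ to $Z$ if and only if $p\ge p_0$ and every nonempty $I$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] $s+\beta(p)\le\tau_I$, and $0\le\tau_I$ if $|I|\ge2$. These inequalities are strict if $I$ is logarithmic.
\item[(b)] If $s+\beta(p)=\tau_I$, then $q\ge\max\{p_0,r_I\}$ in the Besov case, and $q\ge r_I$ or $p>2$ in the Triebel--Lizorkin case.
\item[(c)] If $|I|\ge2$ and $s+\beta(p)=\tau_I=0$, then $Z=B^s_{p,\infty}$.
\end{enumerate}
\end{thm}

For instance, at the critical order of \cite{KMT2}, $B^0_{p,q}$ is a target exactly when $p,q\ge p_0$. The theorem of \cite{S1}, applied through $h^{p_j}\hookrightarrow B^0_{p_j,\max\{p_j,2\}}$, requires $1/q\le\sum_j1/\max\{p_j,2\}$. This is more restrictive as soon as one $p_j$ is below $2$.

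Taking $m_j=-s_j$ covers inputs in $(1-\Delta)^{-s_j/2}h^{p_j}$. For $N=2$, the target $F^s_{p,2}$ with $p\ge p_0$, and the critical order, \cite{S2} proves boundedness when $s_j<n/r_j$ and $s>-\beta(p)$, and shows that the nonstrict inequalities are necessary. By Theorem \ref{main3}, $s_j=n/r_j$ is allowed exactly when $p_j\le1$, and $s=-\beta(p)$ is never allowed.

Section \ref{section2} collects known results. Section \ref{section3} reduces the problem, in both directions, to convolutions of nonnegative sequences. The three theorems are proved in Sections \ref{section4}, \ref{section5} and \ref{section6}.

\section{Preliminaries}\label{section2}

We use $\lesssim$ and $\approx$ for inequalities up to constants, $u'$ for the conjugate exponent, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. On $\T^n$ the measure is normalized, $\widehat v$ is the sequence of Fourier coefficients, and $\|w\|_{H^a}=\|\la\cdot\ra^a\widehat w\|_{\ell^2}$. Expanding $\phi(\cdot-\mu)f$ in a Fourier series gives
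\begin{equation}\label{gabor}
f=\sum_{\mu,\nu}Vf(\mu,\nu)\phi_{\mu,\nu},
\end{equation}
with convergence in $\Sh'$, and in $\Sh$ if $f\in\Sh$.

By H\"older's inequality, $K^\tau_{u,\rho}$ decreases as $u$ increases. Translation by $\lambda$ acts on it with norm at most a power of $\la\lambda\ra$, up to a constant. Hence, for large $L$, convolution with $\la\nu\ra^{-L}$ is bounded on $K^\tau_{u,\rho}$, and convolution with $\la\mu\ra^{-L}\la\nu\ra^{-L}$ is bounded on $\ell^p(K^\tau_{u,\rho})$.

Take a smooth $\psi_0\ge0$ equal to $1$ for $|\xi|\le2^{1/4}$ and to $0$ for $|\xi|\ge2^{3/4}$. For $k\ge1$ let $\psi_k=\psi_0(2^{-k}\cdot)-\psi_0(2^{1-k}\cdot)$. The quasi-norms of $B^s_{p,q}$ and $F^s_{p,q}$ are those of $\{2^{ks}\psi_k(D)f\}_{k\ge0}$ in $\ell^q(L^p)$ and $L^p(\ell^q)$, respectively. We use the elementary embeddings between these spaces, the identity $h^p=F^0_{p,2}$ for $p<\infty$ (see \cite{T1}), and the following facts.

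\begin{enumerate}
\item[(P1)] Let $0<p<v\le\infty$ and $t=s-n/p+n/v$. Then $B^s_{p,q}\hookrightarrow B^t_{v,q}$ and $F^s_{p,q}\hookrightarrow B^t_{v,p}$. If $v<\infty$, then $B^s_{p,v}\hookrightarrow F^t_{v,q}$. See \cite{Jawerth,Franke}.
\item[(P2)] In any finite collection of these quasi-norms, $\psi_k(D)f$ can be replaced by $\kappa_k*f$, for suitable $\kappa_k\in C_0^\infty$ supported in the unit ball. Moreover, $\sum_\mu\|\phi(\cdot-\mu)f\|_{h^p}^p\lesssim\|f\|_{h^p}^p$ for $p<\infty$. See \cite[2.4.6, 2.4.7, 2.5.3]{T2}.
\item[(P3)] Let $0<p<\infty$, let $\eta_0\in C_0^\infty$ be supported in $\{|x|\le1/2\}$, and let $\eta_k=(-\Delta)^M\eta_0$ for $k\ge1$, with $M$ large. For $\omega\in\ell^p$, the series $\sum_{\mu,k}\omega(\mu,k)2^{kn/p}\eta_k(2^k(x-\mu))$ converges in $B^0_{p,p}$, with quasi-norm $\lesssim\|\omega\|_{\ell^p}$. See \cite{FJ}.
\item[(P4)] If $\widehat{w_k}$ is supported in $\{2^{k-1}\le|\xi|\le2^{k+2}\}$ for each $k\geq 1$, then $\|\sum_kw_k\|_{h^1}\lesssim\|(\sum_k|w_k|^2)^{1/2}\|_{L^1}$. This follows from \cite[Theorem 1.6.3]{T1}.
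\item[(P5)] Every $w\in h^1$ is a sum of multiples of atoms, with coefficients of $\ell^1$ norm $\lesssim\|w\|_{h^1}$. An atom is supported in a cube of side $2^{-j}$ for some $j\ge0$, is bounded by $2^{jn}$, and has mean zero if $j\ge1$. See \cite{Goldberg}.
\end{enumerate}

We also need the capacitary strong type inequality
\begin{equation}\label{cap}
\sum_{i\in\Z}4^i\capa_a(\{|w|\ge2^i\})\lesssim\|w\|^2_{H^a(\T^n)},\qquad a>0.
\end{equation}
For Bessel capacities on $\R^n$ this is \cite[Theorem 7.1.1]{AH}. To pass to $\T^n$, multiply $w$ by a nonnegative cutoff equal to $1$ on $[-\pi,\pi]^n$, and then cut off and periodize the nonnegative potentials that test the capacities.

The last tool is the theorem of de Leeuw--Kahane--Katznelson \cite{LKK}. See Nazarov \cite{Nazarov} for general orthonormal systems, which cover $\T^n$.

\begin{lem}\label{LKK}
For $A\in\ell^2(\Z^n)$, there is $P\in L^\infty(\T^n)$ with $|\widehat P|\ge|A|$ and $\|P\|_{L^\infty}\lesssim\|A\|_{\ell^2}$.
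\end{lem}

If $A$ is finitely supported, we may take $P$ to be a trigonometric polynomial, by passing to twice a Fej\'er mean of high order.

\section{Basic estimates}\label{section3}

For a large number $L$, define
\[
f^*(\mu,\nu)=\sum_{\mu',\nu'}\la\mu-\mu'\ra^{-L}\la\nu-\nu'\ra^{-L}|Vf(\mu',\nu')|.
\]
Put $\gamma_j=n-n/r_j$. The first three lemmas compare functions with their coefficients.

\begin{lem}\label{analysis}
Let $u=2$, or let $1<u<\infty$ and $1/u'<1/r_j$. If $L$ is large, then
$\|f^*\|_{\ell^{p_j}(K^{\gamma_j}_{u,r_j})}\lesssim\|f\|_{h^{p_j}}$.
\end{lem}

\begin{proof}
It suffices to estimate $Vf$, and we may assume $u\ge2$. If $p_j\ge2$, then $u=2$ and $K^{\gamma_j}_{u,r_j}=\ell^2$, so Parseval's identity and H\"older's inequality apply.

Let $p_j<2$, so that $p_j<u'\le2$. Put $g=\phi(\cdot-\mu)f$ and $G(\lambda)=\|\widehat g\|_{L^u(\lambda+[0,1]^n)}$. Since $g$ is unchanged on multiplication by a translate of a fixed cutoff,
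\[
|Vf(\mu,\nu)|=(2\pi)^{-n}|\widehat g(\nu)|\lesssim\sum_{\lambda\in\Z^n}\la\nu-\lambda\ra^{-L}G(\lambda).
\]
As $\gamma_j-n/u=n/u'-n/p_j$, the Hausdorff--Young inequality and (P1) give
\[
\|Vf(\mu,\cdot)\|_{K^{\gamma_j}_{u,p_j}}\lesssim\|G\|_{K^{\gamma_j}_{u,p_j}}
\lesssim\|g\|_{B^{n/u'-n/p_j}_{u',p_j}}\lesssim\|g\|_{h^{p_j}}.
\]
Now sum over $\mu$ by (P2).
\end{proof}

\begin{lem}\label{embed}
Let $p\ge p_0$, $\tau\in\R$, $0<\rho\le\infty$ and $h=\sum_{\mu,\nu}c(\mu,\nu)\phi_{\mu,\nu}$. Then $\|h\|_Z\lesssim\|c\|_{\ell^{p_0}(K^\tau_{2,\rho})}$ in each of the following cases:
\begin{enumerate}
\item $Z=B^{\tau-\beta(p)}_{p,q}$ and $q\ge\max\{p_0,\rho\}$;
\item $Z=F^{\tau-\beta(p)}_{p,q}$, $p<\infty$, $\rho\le2$, and either $q\ge\rho$ or $p>2$.
\end{enumerate}
\end{lem}

\begin{proof}
The distribution $h_\mu=\sum_\nu c(\mu,\nu)\phi_{\mu,\nu}$ is supported in $\mu+[-1,1]^n$, and $|\widehat{h_\mu}(\xi)|\lesssim\sum_\nu\la\xi-\nu\ra^{-L}|c(\mu,\nu)|$. By Plancherel's theorem,
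\[
\|h_\mu\|_{B^{\tau-n/2}_{2,\rho}}\lesssim\|c(\mu,\cdot)\|_{K^\tau_{2,\rho}}.
\]
The left side dominates $\|h_\mu\|_Z$. For $p>2$ this is (P1). For $p\le2$ it follows from (P2) and H\"older's inequality on the support of $\kappa_k*h_\mu$, together with $B^t_{2,\rho}\hookrightarrow F^t_{2,q}$ for $\rho\le\min\{2,q\}$.

The functions $\kappa_k*h_\mu$ are supported in the cubes $\mu+[-2,2]^n$, which have bounded overlap. Thus $\|h\|_Z$ is dominated by the $\ell^p$ quasi-norm of $\{\|h_\mu\|_Z\}$ in case (2). In case (1), Minkowski's inequality gives the same with $\ell^{\min\{p,q\}}$. Both exponents are at least $p_0$.
\end{proof}

Fix a real $\chi\in C_0^\infty((-4,4)^n)$ equal to $1$ on $[-7/2,7/2]^n$. For $\mu\in\Z^n$, let $[\mu]\in8\Z^n$ be determined by $\mu-[\mu]\in\{0,\dots,7\}^n$. Put
\[
E_j=\ell^2\quad\text{if }p_j\ge2,\qquad E_j=K^{\gamma_j}_{\infty,p_j}\quad\text{if }p_j<2.
\]
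In both cases $K^{\gamma_j}_{\infty,r_j}\hookrightarrow E_j$.

\begin{lem}\label{majorant}
For $A\in\ell^{p_j}(E_j)$, there is $f$ with $\|f\|_{h^{p_j}}\lesssim\|A\|_{\ell^{p_j}(E_j)}$ and
$|\la f,\chi_{[\mu],\nu}\ra|\ge|A(\mu,\nu)|$ for all $\mu,\nu$. If $A$ is finitely supported, we can take $f\in C_0^\infty$.
\end{lem}

\begin{proof}
For $z\in8\Z^n$, let $A_z=\sum_{[\mu]=z}|A(\mu,\cdot)|$.

Suppose $p_j\ge2$. Since $7/2>\pi$, there is $\theta\in C_0^\infty((-7/2,7/2)^n)$ with $\sum_{\lambda\in\Z^n}\theta(\cdot+2\pi\lambda)=1$. Apply Lemma \ref{LKK} to $A_z$ to obtain $P_z$, and set $f=\sum_z\theta(\cdot-z)P_z$. The terms have disjoint supports, which gives the norm estimate, and $\la f,\chi_{z,\nu}\ra=(2\pi)^n\widehat{P_z}(\nu)$.

Suppose $p_j<2$. In (P3), let $\eta_0$ be the convolution square of a nonzero, nonnegative, even function. Then $\widehat{\eta_k}\ge0$ everywhere, and $\widehat{\eta_k}(2^{-k}\nu)\gtrsim1$ on $D_k$. Set
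\[
f(x)=C\sum_{z,k}2^{kn}\|A_z\|_{\ell^\infty(D_k)}\eta_k(2^k(x-z)).
\]
The norm estimate follows from (P3) and $B^0_{p_j,p_j}\hookrightarrow h^{p_j}$. For large $C$,
\[
|\la f,\chi_{z,\nu}\ra|=C\sum_k\|A_z\|_{\ell^\infty(D_k)}\widehat{\eta_k}(2^{-k}\nu)\ge A_z(\nu).\qedhere
\]
\end{proof}

We turn to the operators. For nonnegative sequences, define
\[
\Gamma(A_1,\dots,A_N)(\nu)=\sum_{\nu_1+\dots+\nu_N=\nu}W(\Nu)\prod_{j=1}^NA_j(\nu_j),\qquad\Nu=(\nu_1,\dots,\nu_N).
\]
For functions of $(\mu,\nu)$, we apply $\Gamma$ with $\mu$ fixed. The use of such weighted convolutions for upper bounds is due to \cite{KMT1,KMT2}. The next lemma is a multilinear form of the familiar almost diagonalization by Gabor frames (see \cite{Grochenig}).

\begin{lem}\label{upper}
For $\sigma\in S^{\M}_{0,0}$, $f_j\in\Sh$ and every $L$,
\begin{equation}\label{upper-est}
|V[T_\sigma(f_1,\dots,f_N)]|\lesssim\Gamma(f_1^*,\dots,f_N^*).
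\end{equation}
\end{lem}

\begin{proof}
There is $M$ with $W(\Nu+\X)\lesssim W(\Nu)\la\X\ra^M$. We have
\[
T_\sigma(\phi_{\mu_1,\nu_1},\dots,\phi_{\mu_N,\nu_N})(x)
=\frac{e^{ix\cdot\sum\nu_j}}{(2\pi)^{Nn}}\int\sigma(x,\Nu+\X)\prod_je^{i(x-\mu_j)\cdot\xi_j}\widehat\phi(\xi_j)\,d\X.
\]
Integration by parts in $\X$ bounds each $x$-derivative of the integral by a multiple of $W(\Nu)\prod_j\la x-\mu_j\ra^{-L}$. Integration by parts in $x$ then gives
\begin{equation}\label{matrix}
|\la T_\sigma(\phi_{\mu_1,\nu_1},\dots,\phi_{\mu_N,\nu_N}),\phi_{\mu,\nu}\ra|
\lesssim\frac{W(\Nu)}{\la\nu-\sum\nu_j\ra^{L+M}}\prod_j\la\mu-\mu_j\ra^{-L}.
\end{equation}
By \eqref{gabor},
\begin{equation}\label{series}
T_\sigma(f_1,\dots,f_N)=\sum_{\mu_1,\nu_1,\dots,\mu_N,\nu_N}\Big(\prod_jVf_j(\mu_j,\nu_j)\Big)T_\sigma(\phi_{\mu_1,\nu_1},\dots,\phi_{\mu_N,\nu_N}).
\end{equation}
With $\nu_1'=\nu-\nu_2-\dots-\nu_N$, the fraction in \eqref{matrix} is at most a multiple of $W(\nu_1',\nu_2,\dots,\nu_N)\la\nu_1'-\nu_1\ra^{-L}$. Summing first over $\nu_1$ and the $\mu_j$ proves \eqref{upper-est}.
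\end{proof}

Call a tuple of tempered distributions \emph{admissible} if, for some $L$, the right side of \eqref{upper-est} grows at most polynomially in $(\mu,\nu)$. For such a tuple, the proof shows that \eqref{series} converges absolutely when tested against a Schwartz function. We take \eqref{series} as the definition of $T_\sigma(f_1,\dots,f_N)$, and \eqref{upper-est} remains valid. Tuples of Schwartz functions are admissible.

The following converse of Lemma \ref{upper} is what makes exact ranges accessible.

\begin{lem}\label{realize}
Let $g\in\Sh$, let $A_j(\mu,\nu)\ge0$, and suppose that
\[
|c|\le\Gamma(A_1,\dots,A_N),\qquad \lambda_\mu=\prod_j\|A_j(\mu,\cdot)\|_{E_j},\qquad\lambda\in\ell^{p_0}.
\]
Assume that all tuples in $h^{p_1}\times\dots\times h^{p_N}$ are admissible, or that the $A_j$ are finitely supported. Then
\[
\sum_{\mu,\nu}c(\mu,\nu)g_{\mu,\nu}=T_\sigma(f_1,\dots,f_N),\qquad
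\prod_j\|f_j\|_{h^{p_j}}\lesssim\|\lambda\|_{\ell^{p_0}},
\]
for some $f_j$ and some $\sigma$ in a bounded subset of $S^{\M}_{0,0}$ depending only on $g$. In the finitely supported case, $f_j\in C_0^\infty$.
\end{lem}

\begin{proof}
For each $\mu$, move scalar factors among the $A_j(\mu,\cdot)$ so that their quasi-norms become $\lambda_\mu^{p_0/p_j}$. If $p_0=\infty$, use $\lambda_\mu^{1/N}$ instead; if $\lambda_\mu=0$, replace them all by zero. Lemma \ref{majorant} now gives $f_j$ with the stated bound such that $B_j(\mu,\nu)=\la f_j,\chi_{[\mu],\nu}\ra$ satisfies $|B_j|\ge A_j$. This tuple is admissible.

For coefficients with $|t(\mu,\Nu)|\le W(\Nu)$, put
\[
\sigma(x,\X)=\sum_{\mu,\Nu}t(\mu,\Nu)\,g(x-\mu)\prod_j
e^{-i(x-[\mu])\cdot(\xi_j-\nu_j)}\overline{\widehat\chi(\xi_j-\nu_j)}.
\]
Each term is $t(\mu,\Nu)$ times one of finitely many Schwartz functions of $(x-\mu,\X-\Nu)$. So these symbols form a bounded subset of $S^{\M}_{0,0}$. We claim that
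\begin{equation}\label{model}
T_\sigma(f_1,\dots,f_N)=\sum_{\mu,\Nu}t(\mu,\Nu)\Big(\prod_jB_j(\mu,\nu_j)\Big)g_{\mu,\nu_1+\dots+\nu_N}.
\end{equation}
For Schwartz functions this follows from Parseval's formula. It extends to admissible tuples by \eqref{series} and Fubini's theorem, since
\[
\sum_{\mu',\nu'}|Vf_j(\mu',\nu')|\,|\la\phi_{\mu',\nu'},\chi_{[\mu],\nu}\ra|\lesssim f_j^*(\mu,\nu).
\]
In particular, $\Gamma(|B_1|,\dots,|B_N|)$ is finite. With $\nu=\nu_1+\dots+\nu_N$ and $0/0=0$, choose
\[
t(\mu,\Nu)=\frac{W(\Nu)\,c(\mu,\nu)}{\Gamma(|B_1|,\dots,|B_N|)(\mu,\nu)}
\prod_j\frac{\overline{B_j(\mu,\nu_j)}}{|B_j(\mu,\nu_j)|}.
\]
Then $|t|\le W$, and the right side of \eqref{model} is $\sum c(\mu,\nu)g_{\mu,\nu}$.
\end{proof}

A sequence space $E$ is \emph{solid} if $|c'|\le|c|$ and $c\in E$ imply $c'\in E$ and $\|c'\|_E\le\|c\|_E$.

\begin{prop}\label{transfer}
Let $E$ be a solid quasi-normed space with $|c(\nu)|\lesssim\la\nu\ra^M\|c\|_E$ for some $M$. Assume:
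\begin{enumerate}
\item[(U)] $\|\Gamma(A_1,\dots,A_N)\|_E\lesssim\prod_j\|A_j\|_{K^{\gamma_j}_{u_j,r_j}}$ for some $u_j$ allowed in Lemma \ref{analysis};
\item[(F)] each $c\in E$ satisfies $|c|\le\Gamma(A_1,\dots,A_N)$ for some $A_j\geq 0$ with $\prod_j\|A_j\|_{E_j}\lesssim\|c\|_E$.
\end{enumerate}
Then the range of $S^{\M}_{0,0}$ on $h^{p_1}\times\dots\times h^{p_N}$ is $\G(E,\ell^{p_0})$.
\end{prop}

\begin{proof}
By (U), H\"older's inequality in $\mu$ and Lemma \ref{analysis},
\[
\|\Gamma(f_1^*,\dots,f_N^*)\|_{\ell^{p_0}(E)}\lesssim\prod_j\|f_j\|_{h^{p_j}}.
\]
Thus all tuples are admissible, and \eqref{upper-est} gives boundedness. Given $h\in\G(E,\ell^{p_0})$, apply (F) to each $Vh(\mu,\cdot)$, and then Lemma \ref{realize} with $g=\phi$ and $c=Vh$. By \eqref{gabor}, this represents $h$.
\end{proof}

In this situation \eqref{series} is the natural extension of $T_\sigma$. If all $p_j<\infty$, it is the unique continuous one. If $p_j=\infty$, a bounded sequence tending to $0$ in $L^2_{\rm loc}$ has $f^*(\mu,\cdot)\to0$ in $\ell^2$, boundedly, for every $\mu$. So the extension carries bounded $L^2_{\rm loc}$ convergence to convergence in $\Sh'$, and this again determines it.

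We next give a lower bound for $\Gamma$. Fix a nonempty $I$. Put $\Omega_k=D_k$ if $|I|=1$, and $\Omega_k=D_0\cup\dots\cup D_k$ if $|I|\ge2$. We write $\delta_\nu$ for the indicator of a point.

\begin{lem}\label{flat}
For nonnegative $\omega=\{\omega_k\}_{k\geq 0}\in\ell^{r_I}$, there are $A_j\ge0$, finitely supported if $\omega$ is, such that
\[
\Gamma(A_1,\dots,A_N)\ge\sup_k2^{-k\tau_I}\omega_k\one_{\Omega_k},\qquad
\prod_j\|A_j\|_{E_j}\lesssim\|\omega\|_{\ell^{r_I}}.
\]
If $I$ is logarithmic and $\omega=\delta_k$ with $k\ge2$, the last bound improves to $k^{-\epsilon}$ for some $\epsilon>0$.
\end{lem}

\begin{proof}
Let $D_k'=\{\nu:2^{k-1}\le\la\nu\ra\le C2^k\}$, with $C=C(n,N)$ large. If $\nu\in\Omega_k$, $\lambda\in\Z^n$ and $|\lambda|\le2^{k-1}$, then $\nu-\lambda$ is a sum of $|I|$ points of $D_k'$ in $\gtrsim2^{kn(|I|-1)}$ ways. This is clear for $|I|=1$. For $|I|\ge2$, choose all but one of the points freely in $[3\cdot2^k,4\cdot2^k]^n$. The remaining point has first coordinate at most $-2^{k-1}$, and so lies in $D_k'$.

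Put
\[
A_j=\sum_k\omega_k^{r_I/r_j}2^{-k\gamma_j}\one_{D_k'}\quad(j\in I),\qquad A_j=\delta_0\quad(j\notin I).
\]
The product of the $K^{\gamma_j}_{\infty,r_j}$ quasi-norms is $\lesssim\|\omega\|_{\ell^{r_I}}$. Since $m_j-\gamma_j=d_j-n$, the count with $\lambda=0$ gives, on $\Omega_k$,
\[
\Gamma(A_1,\dots,A_N)\gtrsim\omega_k2^{k(m_0+\sum_{j\in I}(d_j-n)+n(|I|-1))}=2^{-k\tau_I}\omega_k .
\]

In the logarithmic case, take $j\notin I$ with $d_j=0$ and $r_j>1$. Replace $A_j$ by $k^{-1/r_j}\sum_{l\le k-2}2^{-l\gamma_j}\one_{D_l}$, whose quasi-norm is $\lesssim1$. The lower bound gains the factor
$\sum_\lambda\la\lambda\ra^{m_j}A_j(\lambda)\approx k^{1-1/r_j}$.
In both cases, multiplying $A_1$ by a scalar gives the stated form.
\end{proof}

\begin{lem}\label{test}
Let $g\in\Sh$. Let $Z$ be as in Theorem \ref{main3}, or let $\|h\|_Z=|\la h,g\ra|$. Suppose that every $T_\sigma$, $\sigma\in S^{\M}_{0,0}$, is bounded from $h^{p_1}\times\dots\times h^{p_N}$ to $Z$. If $\omega(\mu,k)\ge0$ is finitely supported and $|c(\mu,\cdot)|\le\sup_k2^{-k\tau_I}\omega(\mu,k)\one_{\Omega_k}$, then
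\[
\Big\|\sum_{\mu,\nu}c(\mu,\nu)g_{\mu,\nu}\Big\|_Z\lesssim\|\omega\|_{\ell^{p_0}(\ell^{r_I})}.
\]
If $I$ is logarithmic and $\omega=\delta_{(0,k)}$ with $k\ge2$, the bound improves to $k^{-\epsilon}$.
\end{lem}

\begin{proof}
For fixed $f_j\in\Sh$, the map $\sigma\mapsto T_\sigma(f_1,\dots,f_N)$ is continuous from $S^{\M}_{0,0}$ to $\Sh$. By the Banach--Steinhaus theorem, the operator norms are uniformly bounded on bounded sets of symbols. Apply Lemma \ref{flat} for each $\mu$, and then Lemma \ref{realize}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{section4}

Let $N=2$, $p_1,p_2\ge2$ and $\tau=-(m_0+m_1+m_2)>0$. We allow $m_0\neq0$ for use in Section \ref{section5}. By symmetry, assume $m_1\ge m_2$. Define
\[
\|c\|_{R_{\M}}=\inf\{\|A\|_{\ell^2}\|B\|_{\ell^2}:A,B\ge0,\ |c|\le\Gamma(A,B)\}.
\]
By Schwarz's inequality,
\[
\sum_i\Gamma(A^i,B^i)\le\Gamma\Big(\big(\textstyle\sum_i(A^i)^2\big)^{1/2},\big(\sum_i(B^i)^2\big)^{1/2}\Big).
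\]
Normalizing so that $\|A^i\|_{\ell^2}=\|B^i\|_{\ell^2}$, we obtain, for countable sums,
\begin{equation}\label{subadd}
\Big\|\sum_i|c_i|\Big\|_{R_{\M}}\le\sum_i\|c_i\|_{R_{\M}}.
\end{equation}
Also $W(\nu_1,\nu_2)\lesssim\la\nu_1+\nu_2\ra^MW(\nu_1,-\nu_1)\lesssim\la\nu_1+\nu_2\ra^M$. So $R_{\M}$ satisfies the hypotheses of Proposition \ref{transfer} with $u_1=u_2=2$, and the range is $\G(R_{\M},\ell^{p_0})$. It remains to identify $R_{\M}$.

Write $A_k=A\one_{D_k}$ and $B_l=B\one_{D_l}$. Fix $k_0\ge3$ and put $\Pi(A,B)=\sum_{l\le k-k_0}A_k*B_l$.

\begin{lem}\label{para}
The norm $\|c\|_{R_{\M}}$ is equivalent to the infimum of $\|c'\|_{K^\tau_{\infty,1}}+\|A\|_{\ell^2}\|B\|_{\ell^2}$ over all $c',A,B\ge0$ with
\[
|c|\le c'+\la\cdot\ra^{m_0+m_1}\Pi(A,\la\cdot\ra^{m_2}B).
\]
\end{lem}

\begin{proof}
On $D_k\times D_l$ with $l\le k-k_0$, we have $W(\nu_1,\nu_2)\approx\la\nu_1+\nu_2\ra^{m_0+m_1}\la\nu_2\ra^{m_2}$. So the second term is comparable to $\sum_{l\le k-k_0}\Gamma(A_k,B_l)$. Lemma \ref{flat} with $I=\{1,2\}$ gives $K^\tau_{\infty,1}\hookrightarrow R_{\M}$. Hence the infimum dominates $\|c\|_{R_{\M}}$.

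Conversely, split $\Gamma(A,B)=\sum_{k,l}\Gamma(A_k,B_l)$, where $\|A\|_{\ell^2}=\|B\|_{\ell^2}$. A term with $|k-l|<k_0$ is $\lesssim2^{-k\tau}\|A_k\|_{\ell^2}\|B_l\|_{\ell^2}$ and is supported in $\la\nu\ra\lesssim2^k$. Since $\tau>0$, its $K^\tau_{\infty,1}$ norm is $\lesssim\|A_k\|_{\ell^2}\|B_l\|_{\ell^2}$. We take the sum of these terms as $c'$. If $k\le l-k_0$, then $\Gamma(A_k,B_l)\lesssim\Gamma(B_l,A_k)$ because $m_1\ge m_2$. The remaining terms are therefore dominated by $\la\cdot\ra^{m_0+m_1}\Pi(A+B,\la\cdot\ra^{m_2}(A+B))$.
\end{proof}

\medskip
\noindent{\it Identification of the range}.
Applying Lemma \ref{para} to $(0,-b,-a)$ and to $(0,0,-a)$ gives
$R_{(0,-b,-a)}=\la\nu\ra^{-b}R_{(0,0,-a)}$. We show that $R_{\M}=\Cs_a$ for $\M=(0,0,-a)$. The level set argument is the usual one in the theory of Sobolev multipliers \cite{MS}.

Given $A,B\ge0$ in $\ell^2$, define $v,w$ on $\T^n$ by $\widehat v=A$ and $\widehat w=\la\cdot\ra^{-a}B$. Put $U_i=\{2^i\le|w|<2^{i+1}\}$ and $v_i=vw\one_{U_i}$ for $i\in\Z$. Then $\Gamma(A,B)=\widehat{vw}\le\sum_i|\widehat{v_i}|$. By \eqref{cap},
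\[
\sum_i\capa_a(U_i)^{1/2}\|v_i\|_{L^2}
\le2\Big(\sum_i4^i\capa_a(U_i)\Big)^{1/2}\|v\|_{L^2}\lesssim\|A\|_{\ell^2}\|B\|_{\ell^2}.
\]
Thus $R_{\M}\hookrightarrow\Cs_a$.

Conversely, let $v\in L^2$ vanish outside $U$, and let $w\in H^a$ satisfy $|w|\ge1$ a.e. on $U$. Then $v=v_0w$ with $|v_0|\le|v|$, so $|\widehat v|\le\Gamma(|\widehat{v_0}|,\la\cdot\ra^a|\widehat w|)$. Taking the infimum over $w$ gives $\|\widehat v\|_{R_{\M}}\le\capa_a(U)^{1/2}\|v\|_{L^2}$. By \eqref{subadd}, $\Cs_a\hookrightarrow R_{\M}$. This proves (1).

\medskip
\noindent{\it The condition $u<n/a$}.
For $u\ge2$, the inequalities of Young and H\"older give
$\|A_k*B_l\|_{\ell^u}\lesssim2^{ln/u}\|A_k\|_{\ell^2}\|B_l\|_{\ell^2}$.
If $l\le k-k_0$, this convolution is supported in $\la\nu\ra\approx2^k$. For $u<n/a$ it follows that
\[
\|\Pi(A,\la\cdot\ra^{-a}B)\|_{K^a_{u,1}}
\lesssim\sum_{l\le k}2^{-(k-l)(n/u-a)}\|A_k\|_{\ell^2}\|B_l\|_{\ell^2}
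\lesssim\|A\|_{\ell^2}\|B\|_{\ell^2}.
\]
By Lemma \ref{para}, $R_{(0,-b,-a)}\hookrightarrow K^{a+b}_{u,1}$.

For the converse, let $\M=(0,-b,-a)$, $e=(1,0,\dots,0)$ and
\[
h=\sum_{k\ge1}k^{-1}2^{-kb}\phi_{0,2^ke}.
\]
The coefficients are dominated by $\Gamma(\sum_kk^{-1}\delta_{2^ke},\delta_0)$, so $h$ lies in the range by Lemma \ref{realize}. The rapid decay of $\widehat{\phi^2}$ gives $|Vh(0,2^ke)|\approx k^{-1}2^{-kb}$ for large $k$. Hence $Vh(0,\cdot)\in K^{a+b}_{u,1}$ forces $\sum_kk^{-1}2^{k(a-n/u)}<\infty$, that is, $u<n/a$. This proves (2).

\medskip
\noindent{\it The inclusions \eqref{chain}}.
The second one follows from $K^{n/2}_{2,1}\hookrightarrow\ell^2$ and Lemma \ref{embed}. The functions $\phi_{0,\nu}$ are uniformly bounded in $\G(K^{n/2}_{2,1},\ell^1)$, so this space contains $h=\sum_{k\ge1}k^{-2}\phi_{0,2^ke}$. Since $|Vh(0,2^ke)|\approx k^{-2}$ for large $k$, we have $h\notin\G(K^{n/2}_{u,1},\ell^1)$ for every $u>2$.

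\section{Proof of Theorem \ref{main2}}\label{section5}

Here $\M=(m,0,\dots,0)$. We use Lemmas \ref{flat} and \ref{test} with $I=\{1,\dots,N\}$, so that $\tau_I=\tau$ and $r_I=r$.

\medskip
\noindent{\it The case $\tau>0$, $r<1$}.
We check the hypotheses of Proposition \ref{transfer} for $E=K^\tau_{\infty,r}$. Condition (F) is Lemma \ref{flat} with $\omega_k=2^{k\tau}\|c\|_{\ell^\infty(D_k)}$.

For (U), note that $r<1$ implies $S=\sum_j\min\{1/r_j,1\}>1$. Define $u_j$ by $1/u_j'=S^{-1}\min\{1/r_j,1\}$. These exponents are allowed in Lemma \ref{analysis}, and $\sum_j1/u_j'=1$. The numbers $\theta_j=n/r_j-n/u_j'$ are positive, and $m+\sum_j\theta_j=-\tau$. Put
\[
\alpha_{j,l}=2^{-l\theta_j}\|A_j\|_{\ell^{u_j}(D_l)},\qquad
\omega_k=\prod_j\sum_{l\le k}2^{-(k-l)\theta_j}\alpha_{j,l}.
\]
The $\ell^{r_j}$ quasi-norm of $\{\alpha_{j,l}\}_l$ is $\|A_j\|_{K^{\gamma_j}_{u_j,r_j}}$. Since $\theta_j>0$, H\"older's inequality bounds $\|\omega\|_{\ell^r}$ by a multiple of the product of these quasi-norms.

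Consider the part of $\Gamma(A_1,\dots,A_N)$ in which $\nu_j\in D_{k_j}$ and $\max_jk_j=k$. There $W\approx2^{km}$. By Young's inequality $\ell^{u_1}*\dots*\ell^{u_N}\subset\ell^\infty$, this part is $\lesssim2^{-k\tau}\omega_k$. It is supported in $\la\nu\ra\lesssim2^k$. Therefore
\begin{equation}\label{tail}
\|\Gamma(A_1,\dots,A_N)\|_{\ell^\infty(D_l)}\lesssim\sum_{k\ge l-C}2^{-k\tau}\omega_k .
\end{equation}
Since $\tau>0$, this gives (U).

\medskip
\noindent{\it The case $\tau>0$, $r=1$}.
Now $N=2$, $p_1,p_2\ge2$ and $\tau=-m$. By Section \ref{section4}, we must show that $R_{\M}=\la\nu\ra^m\Hs$. We first prove that
\begin{equation}\label{feff}
\|\widehat w|_{\Z^n}\|_{\Hs}\lesssim\|w\|_{h^1(\R^n)}.
\end{equation}
This is a predual form of Fefferman's condition for multipliers from $H^1$ to $\ell^1$; see Sledd--Stegenga \cite{SS}.

The norm of $\Hs$ is countably subadditive, and the choice $c_j=c\one_{D_j}$ shows that $K^0_{\infty,1}\hookrightarrow\Hs$. By (P5) we may let $w$ be an atom on a cube of side $2^{-j}$. Multiplying $w$ by a cutoff adapted to this cube and using Schwarz's inequality, we get
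\[
|\widehat w(\nu)|^2\lesssim2^{-jn}\int\la2^{-j}(\nu-\xi)\ra^{-n-1}|\widehat w(\xi)|^2\,d\xi .
\]
Hence $[\widehat w]_j^2\lesssim2^{-jn}\|w\|_{L^2}^2\lesssim1$, which handles the part $\la\nu\ra\ge2^j$. The other part is empty if $j=0$. If $j\ge1$, then $|\widehat w(\nu)|\lesssim2^{-j}|\nu|$, so the part $\la\nu\ra<2^j$ is bounded in $K^0_{\infty,1}$. This proves \eqref{feff}.

By Lemma \ref{para}, $R_{\M}\hookrightarrow\la\nu\ra^m\Hs$ will follow from
\begin{equation}\label{PiH}
\|\Pi(A,B)\|_{\Hs}\lesssim\|A\|_{\ell^2}\|B\|_{\ell^2}.
\end{equation}
Define $F_k,G\in L^2(\R^n)$ by $\widehat{F_k}=A_k(\nu)$ and $\widehat G=B(\nu)$ on $\nu+[-1/2,1/2)^n$. Take $k_0=k_0(n)$ large, and put
\[
w=\sum_{k\ge k_0}F_k\cdot\psi_0(2^{3-k}D)G.
\]
The $k$-th term has spectrum in $\{2^{k-1}\le|\xi|\le2^{k+2}\}$. By (P4) and the Hardy--Littlewood maximal theorem,
\[
\|w\|_{h^1}\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_{L^2}
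\Big\|\sup_k|\psi_0(2^{3-k}D)G|\Big\|_{L^2}\lesssim\|A\|_{\ell^2}\|B\|_{\ell^2}.
\]
The same estimate for the tails shows that the series converges in $h^1$. All the Fourier transforms involved are nonnegative, and $\psi_0(2^{3-k}\cdot)=1$ on the unit cubes centered in $D_l$ for $l\le k-k_0$. Thus $\widehat w\ge(2\pi)^{-n}\Pi(A,B)$ on $\Z^n$, and \eqref{feff} gives \eqref{PiH}.

Conversely, let $c$ vanish for $\la\nu\ra<2^j$. Let $A=2^{-jn/2}\sup_Q|c|$ on each dyadic cube $Q$ of side $2^j$, and let $B=2^{-jn/2}\one_{(-2^j,2^j)^n}$. Then $\|A\|_{\ell^2}\|B\|_{\ell^2}\lesssim[c]_j$. If $\nu,\nu_1\in Q$ and $\la\nu\ra\ge2^j$, then $W(\nu_1,\nu-\nu_1)\gtrsim\la\nu\ra^m$. Summing over the $2^{jn}$ points $\nu_1\in Q$ gives $\Gamma(A,B)\gtrsim\la\cdot\ra^m|c|$. By \eqref{subadd}, $\la\nu\ra^m\Hs\hookrightarrow R_{\M}$.

\medskip
\noindent{\it The case $\tau=0$}.
We apply Proposition \ref{transfer} with $E=c_0$. If $r=1$, then $m=0$, and (U) is the inclusion $\ell^2*\ell^2\subset c_0$. If $r<1$, then \eqref{tail} still holds, and (U) follows from $\ell^r\subset\ell^1$.

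For (F), let $c\in c_0$ with $\|c\|_{\ell^\infty}=1$. Choose $k_1<k_2<\cdots$ such that $|c|\le2^{-i}$ outside $\Omega_{k_i}$. Then $|c|\le\sup_i2^{1-i}\one_{\Omega_{k_i}}$, and Lemma \ref{flat} applies with $\omega=\sum_i2^{1-i}\delta_{k_i}$.

\medskip
\noindent{\it The case $\tau<0$}.
Fix $g\in\Sh\setminus\{0\}$ and suppose that the form is bounded for every $\sigma$. Lemma \ref{test} with $\omega=\delta_{(0,k)}$ and $c=2^{-k\tau}\delta_{(0,0)}$ gives $2^{-k\tau}\|g\|_{L^2}^2\lesssim1$ for all $k$, which is impossible.

\section{Proof of Theorem \ref{main3}}\label{section6}

We write $\beta=\beta(p)$.

\medskip
\noindent{\it Sufficiency}.
As in \cite{HST,S1}, we separate the terms having one dominant frequency from the others. Let $A_j\ge0$ have quasi-norm $1$ in $K^{\gamma_j}_{2,r_j}$. Put $\alpha_{j,l}=2^{l(\gamma_j-n/2)}\|A_j\|_{\ell^2(D_l)}$ and $A_{j,l}=\la\cdot\ra^{m_j}A_j\one_{D_l}$. Then
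\begin{equation}\label{blocks}
\|A_{j,l}\|_{\ell^2}\lesssim2^{l(d_j-n/2)}\alpha_{j,l},\qquad
\|A_{j,l}\|_{\ell^1}\lesssim2^{ld_j}\alpha_{j,l},
\end{equation}
and, with $k=\max_jk_j$,
\[
\Gamma(A_1,\dots,A_N)\approx\sum_{k_1,\dots,k_N}2^{km_0}A_{1,k_1}*\dots*A_{N,k_N}.
\]
For each $(k_1,\dots,k_N)$ choose $i$ with $k_i=k$. If $k_j\le k-N-2$ for all $j\ne i$, put $J=\{i\}$. Otherwise put $J=\{i,i'\}$, where $i'\ne i$ and $k_{i'}>k-N-2$. Let $\Gamma_{J,k}$ be the sum of the terms with given $J$ and $k$, and let $\Gamma_J=\sum_k\Gamma_{J,k}$.

Fix $J$, set $I=J\cup\{j:d_j>0\}$, and define
\[
\omega_k=\prod_{j\in J}\Big(\sum_{k-N-2<l\le k}\alpha_{j,l}\Big)
\prod_{j\in I\setminus J}\Big(\sum_{l\le k}2^{-(k-l)d_j}\alpha_{j,l}\Big)
\prod_{j\notin I}\Big(\sum_{l\le k}2^{ld_j}\alpha_{j,l}\Big).
\]
Apply Young's inequality with the $\ell^2$ bound of \eqref{blocks} for $j\in J$ and the $\ell^1$ bound for $j\notin J$. We find that
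\begin{itemize}
\item if $|J|=1$, then $\Gamma_{J,k}$ is supported in $\la\nu\ra\approx2^k$, and $2^{-kn/2}\|\Gamma_{J,k}\|_{\ell^2}\lesssim2^{-k\tau_I}\omega_k$;
\item if $|J|=2$, then $\Gamma_{J,k}$ is supported in $\la\nu\ra\lesssim2^k$, and $\|\Gamma_{J,k}\|_{\ell^\infty}\lesssim2^{-k\tau_I}\omega_k$.
\end{itemize}
If $I$ is not logarithmic, each $j\notin I$ has $d_j<0$, or has $d_j=0$ and $r_j\le1$. The last product in $\omega_k$ is then bounded, and $\|\omega\|_{\ell^{r_I}}\lesssim1$. In all cases $\omega_k\lesssim(1+k)^N$. By (a), one of the following occurs.

\begin{enumerate}
\item[(i)] $I$ is logarithmic. Then $s+\beta<\tau_I$, and $\tau_I>0$ if $|J|=2$. So $\Gamma_J$ is bounded in $Y_J=K^\tau_{2,\infty}$, where we fix $\tau\in(s+\beta,\tau_I)$.
\item[(ii)] $I$ is not logarithmic, and $|J|=1$ or $\tau_I>0$. Then $\Gamma_J$ is bounded in $Y_J=K^{\tau_I}_{2,r_I}$.
\item[(iii)] $I$ is not logarithmic, $|J|=2$ and $\tau_I=0$. Since $r_I\le1$, $\Gamma_J$ is bounded in $\ell^\infty$, and hence in $Y_J=K^0_{2,\infty}$.
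\end{enumerate}

In each case Lemma \ref{embed} shows that $c\mapsto\sum c(\mu,\nu)\phi_{\mu,\nu}$ is bounded from $\ell^{p_0}(Y_J)$ to $Z$. Indeed, if $s+\beta<\tau_I$, we use $B^t_{p,\infty}\hookrightarrow Z$ for $t>s$. If $s+\beta=\tau_I$, we use (b) in case (ii) and (c) in case (iii).

Finally, by Lemma \ref{upper}, we can write $V[T_\sigma(f_1,\dots,f_N)]=\sum_Jc_J$ with $|c_J|\lesssim\Gamma_J(f_1^*,\dots,f_N^*)$. H\"older's inequality in $\mu$ and Lemma \ref{analysis} give $\|c_J\|_{\ell^{p_0}(Y_J)}\lesssim\prod_j\|f_j\|_{h^{p_j}}$. With \eqref{gabor}, this proves boundedness into $Z$.

\medskip
\noindent{\it Test functions}.
From now on, assume that all $T_\sigma$ are bounded into $Z$, and fix $I$. Choose $g\in\Sh$ with spectrum in the unit ball and $|g|\ge1$ on $Q=[-\pi,\pi]^n$. For $k\ge k_0$, with $k_0$ large, choose a lattice cube
\[
\Lambda_k\subset\{\nu\in\Z^n:2^k\le|\nu|\le2^{k+1/8}\}\subset D_k
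\]
with $2^{k-C}$ points on each side, where $C=C(n)$ is an integer. Let $P_k(x)=\sum_{\nu\in\Lambda_k}\pm e^{i\nu\cdot x}$ and $G_k=gP_k$. Then $\psi_k(D)G_k=G_k$, and $\psi_l(D)G_k=0$ for $l\ne k$.

If $p>2$, take all signs positive. Then $|P_k(x)|\gtrsim2^{kn}$ for $|x|\le2^{-k-1}$. If $p\le2$, take the signs of a tensor product of Rudin--Shapiro polynomials \cite{Rudin}. Then $\|P_k\|_{L^\infty}\lesssim2^{kn/2}\approx\|P_k\|_{L^2(Q)}$, so $|P_k|\gtrsim2^{kn/2}$ on a set $U_k\subset Q$ with $|U_k|\gtrsim1$. In both cases
\begin{equation}\label{Gk}
\|G_k\|_{L^p}\gtrsim2^{k\beta}.
\end{equation}
For finitely supported $\omega\ge0$, Lemma \ref{test} gives
\begin{equation}\label{nec}
\Big\|\sum_\mu\sum_{k\ge k_0}2^{-k\tau_I}\omega(\mu,k)G_k(\cdot-\mu)\Big\|_Z\lesssim\|\omega\|_{\ell^{p_0}(\ell^{r_I})}.
\end{equation}

\medskip
\noindent{\it Necessity of $p\ge p_0$ and of} (a).
Let $\omega$ be the indicator of $M$ points $(\mu_i,k_0)$, and let their mutual distances tend to infinity. Then \eqref{nec} gives $M^{1/p}\lesssim M^{1/p_0}$, so $p\ge p_0$.

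The choice $\omega=\delta_{(0,k)}$ and \eqref{Gk} give $2^{k(s+\beta-\tau_I)}\lesssim1$. If $|I|\ge2$, then $0\in\Omega_k$, and Lemma \ref{test} also gives $2^{-k\tau_I}\|g\|_Z\lesssim1$. For logarithmic $I$, both bounds improve to $k^{-\epsilon}$. Letting $k\to\infty$ proves (a).

\medskip
\noindent{\it Necessity of} (b).
Let $s+\beta=\tau_I$, and let $\omega$ be the indicator of the points $(\mu_k,k)$, $k_0\le k<k_0+M$. The right side of \eqref{nec} is $M^{1/p_0}$ if the $\mu_k$ are distinct, and $M^{1/r_I}$ if they are all zero. In the Besov case the left side is $\gtrsim M^{1/q}$ by \eqref{Gk}. Hence $q\ge\max\{p_0,r_I\}$.

In the Triebel--Lizorkin case with $p\le2$, take all $\mu_k=0$. The sum of the $M$ functions $\one_{U_k}$ is at most $M$, is supported in $Q$, and has integral $\gtrsim M$. It is therefore $\gtrsim M$ on a set of measure $\gtrsim1$. The left side of \eqref{nec} is again $\gtrsim M^{1/q}$, so $q\ge r_I$.

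\medskip
\noindent{\it Necessity of} (c).
Let $|I|\ge2$, $\tau_I=0$ and $s=-\beta$. The cubes $\Lambda_k$, $k_0\le k\le M$, are disjoint subsets of $\Omega_M$. Lemma \ref{test} with $\omega=\delta_{(0,M)}$ gives, for any choice of signs,
\begin{equation}\label{last}
\sup_M\Big\|\sum_{k=k_0}^MG_k\Big\|_Z<\infty .
\end{equation}
In the Besov case, \eqref{Gk} forces $q=\infty$.

In the Triebel--Lizorkin case, \eqref{last} and monotone convergence would imply that $\Phi=\sup_k2^{-k\beta}|G_k|$ belongs to $L^p$. If $p>2$, positive signs give $\Phi(x)\gtrsim|x|^{-n/p}$ near the origin, so $\Phi\notin L^p$.

If $p\le2$, choose all the signs independently at random, and fix $x\in Q$. The real or the imaginary part of $P_k(x)$ has variance at least $|\Lambda_k|/2$. By the central limit theorem,
\[
\liminf_{k\to\infty}\mathbb P\big(|P_k(x)|>t2^{kn/2}\big)>0\qquad\text{for every }t>0.
\]
These events are independent in $k$, so the Borel--Cantelli lemma gives $\Phi(x)=\infty$ almost surely. By Fubini's theorem, some choice of signs makes $\Phi=\infty$ a.e. on $Q$, and again $\Phi\notin L^p$. The Triebel--Lizorkin case is thus excluded, which proves (c) and Theorem \ref{main3}.

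\end{document}
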